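\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmq}[thm]{Remark}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Sha}{Sha}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Reg}{Reg}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\dv}{div}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Ss}{\mathcal{S}}
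\newcommand{\pp}{\mathfrak{p}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\gm}{\mathbf{G}_{\rm m}}
\newcommand{\spe}{\mathrm{sp}}
\newcommand{\reg}{\mathrm{reg}}

\begin{document}

\title{Class invariants of points of infinite order:\\ a counterexample to injectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\A$ be an abelian scheme over the ring of integers of a number field, and let $p$ be a prime. It has been expected that the $p$-adic class-invariant homomorphism of $\A$ is injective modulo torsion. In geometric terms, an algebraically trivial line bundle of infinite order should be nontrivial on some $\A[p^n]$. We show that this is false. Our counterexample is an elliptic curve with $j$-invariant $128$, carrying a line bundle of degree zero and infinite order which is trivial on the whole $3$-divisible group. It comes from a general criterion, which reduces the question at all levels to the vanishing of one Selmer group.
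\end{abstract}

\section{Introduction}

This paper is concerned with the \emph{class-invariant homomorphism} of M.~J.~Taylor \cite{T}, and more precisely with its behaviour on points of infinite order. Dividing such a point by the powers of a prime $p$ produces torsors of larger and larger order. One would like to know whether their Galois module structure must eventually become nontrivial as well. We show that it need not (Theorems \ref{main} and \ref{criterion}).

The proof has three steps. A local property of the torsion schemes at $p$ turns the problem into one about ray class groups of division fields. A d\'evissage brings all these groups down to the first level. For $p=3$, the first level is then controlled by a Selmer group and a height pairing.

\subsection{Class invariants}

Let $F$ be a number field, $\A$ an abelian scheme over $\Oo_F$, and $\A^t$ its dual. A point $x\in\A^t(\Oo_F)$ defines a torsor $[p^n]^{-1}(x)$ under $\A^t[p^n]$. Its algebra is a locally free module of rank one over the Hopf algebra of $\A[p^n]$. Comparing this module with that of the trivial torsor, as in Waterhouse \cite{W}, gives a homomorphism
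$$
\psi_n:\A^t(\Oo_F)\longrightarrow\Pic(\A[p^n]).
$$
Agboola \cite{A1} showed that $\psi_n(x)$ is the restriction to $\A[p^n]$ of the rigidified line bundle $\LL_x$ on $\A$ attached to $x$. In the limit we obtain
$$
\Psi_p:\A^t(\Oo_F)\otimes\Z_p\longrightarrow\varprojlim_n\Pic(\A[p^n]).
$$

For elliptic curves and $p>3$, the map $\Psi_p$ kills the torsion points, by work of Srivastav and Taylor, Agboola, and Pappas \cite{ST,A2,P}. For points of infinite order, the work of Agboola, Taylor and Pappas \cite{AT,AP} led to the opposite expectation, which we call the \emph{injectivity conjecture}: the kernel of $\Psi_p$ should be finite. Agboola and Taylor obtained injectivity for elliptic curves with complex multiplication at ordinary primes, under additional hypotheses. Agboola and Pappas proved the analogous statement for all abelian schemes when $\Pic$ is replaced by the group of \emph{metrized} line bundles; see also \cite{G1} for the case of bad reduction.

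Our main result shows that the metrics cannot be dropped.

\begin{thm}\label{main}
Let $E$ be the elliptic curve
$$
Y^2=X^3-28X^2+392X,
$$
whose $j$-invariant is $128$, and let $x=(49/36,\,4753/216)\in E(\Q)$. Let $F$ be any number field over which $E$ extends to an abelian scheme $\E/\Oo_F$. Then $x$ has infinite order, and there are trivializations of $\LL_x$ on all the schemes $\E[3^n]$, compatible under restriction. In particular $\psi_n(x)=0$ for all $n$, and the kernel of $\Psi_3$ is infinite.
\end{thm}

Such fields $F$ exist because $j(E)$ is an integer. In terms of Galois modules, the algebra of $[3^n]^{-1}(x)$ is isomorphic to that of the trivial torsor for every $n$, although the orders of these torsors tend to infinity.

The abstract of a preliminary manuscript of Agboola \cite{A3} announces injectivity modulo torsion at ordinary primes, assuming the $p$-adic Birch and Swinnerton-Dyer conjecture. Our curve is ordinary at $3$, and that conclusion fails for it. We have not examined the argument of \cite{A3}, and we do not regard our example as evidence against the $p$-adic conjecture (see Remark \ref{height}).

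\subsection{Torsion schemes and ray class groups}\label{introcrit}

Let $E/\Q$ be an elliptic curve with good ordinary reduction at an odd prime $p$, and let $N$ be the product of its bad primes. Fix an embedding $\overline\Q\subset\overline\Q_p$, and let $C\subset E[p]$ be the kernel of reduction. Put $K=\Q(\mu_p)$, let $\pp$ be its prime above $p$, and let $G_{K,S}$ be the Galois group of the maximal extension of $K$ unramified outside $Np$.

Let $M$ be the Galois module of odd functions $E[p]\smallsetminus\{0\}\to\F_p$. Over $K_\pp$ it splits as $M^{\spe}\oplus M^{\reg}$, the functions supported on $C$ and those supported outside $C$. We set
$$
\Ss=\ker\big(H^1(G_{K,S},M)\longrightarrow H^1(K_\pp,M^{\reg})\big).
$$

\begin{thm}\label{criterion}
Suppose that
\begin{enumerate}
\item[$(i)$] $E[p]$ is wildly ramified at $p$;
\item[$(ii)$] $a_p(E)$ has even order in $\F_p^\times$;
\item[$(iii)$] at each bad prime, inertia acts on $T_pE$ through a finite group of even order;
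\item[$(iv)$] $\Ss=0$.
\end{enumerate}
Let $F$ be a number field over which $E$ extends to an abelian scheme $\E/\Oo_F$. Then, for every $x\in E(\Q)$ which reduces to the origin modulo $p$, the bundle $\LL_x$ has compatible trivializations on all the $\E[p^n]$.
\end{thm}

Condition $(i)$ is the one that separates this situation from complex multiplication. It makes the scheme $E[p^n]$ regular at most of its points of characteristic $p$. To extend a trivialization from one level to the next, one then has to satisfy congruences at only some of the primes above $p$. Condition $(iv)$ ensures that this can always be done.

\subsection{Selmer groups and heights}

For $p=3$, the module $M$ is an extension of $E[3]$ by itself over $K$, and the extension is given by a cube root of the discriminant. This relates $\Ss$ to the $3$-Selmer group of $E/K$ and to a $\Z/3\Z$-valued height pairing, of the kind introduced by Schneider \cite{Sc} and by Mazur and Tate \cite{MT1}. The curve of Theorem \ref{main} is chosen so that this pairing vanishes.

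The determination of the Selmer group uses one recent preprint, which proves the Birch and Swinnerton-Dyer formula in Selmer corank one \cite{O}. We need it only to see that two explicit curves have no $3$-torsion in their Tate--Shafarevich groups. Theorem \ref{criterion} does not depend on it.

The paper is organized as follows. Section \ref{two} contains the proof of Theorem \ref{criterion}. In Section \ref{three} we check the local hypotheses for our curve and determine its Selmer group. In Section \ref{four} we compute the height pairing and show that $\Ss=0$; the last paragraph completes the proof of Theorem \ref{main}.

\section{Line bundles on a $p$-divisible group}\label{two}

Throughout this section we keep the notation of paragraph \ref{introcrit} and assume the hypotheses of Theorem \ref{criterion}.

\subsection{Definitions and notation}

We regard $E$ as an abelian scheme over $\Z[1/N]$, and write $G_n=E[p^n]=\Spec B_n$. For $n\ge1$, let $X_n$ be the Galois set of points of exact order $p^n$, and let $F_n$ be the corresponding \'etale $\Q$-algebra. Then
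\begin{equation}\label{product}
B_n[1/p]=B_{n-1}[1/p]\times\Oo_{F_n}[1/Np].
\end{equation}
The involution $[-1]$ acts on all these objects. An element of an abelian group on which it acts is called \emph{odd} if it is sent to its inverse.

Let $\alpha:\Gal(\overline\Q_p/\Q_p)\to\Z_p^\times$ be the unramified character giving the action on the Tate module of the reduction of $E$. It sends Frobenius to an element congruent to $a_p$. By $(ii)$, its image contains $-1$.

\begin{dfn}
A point $P\in X_n$ is \emph{special} if $p^{n-1}P\in C$, and \emph{regular} otherwise. We use the same words for the corresponding primes of $F_n$ above $p$.
\end{dfn}

Thus $P$ is regular exactly when its reduction has order $p^n$, that is, when its reduction does not lie on $G_{n-1}$.

\subsection{Local structure at $p$}

\begin{lem}\label{regular}
Let $P\in X_n$ be regular, and let $w$ be the corresponding prime of $F_n$. The local ring of $B_n\otimes\Z_p$ at the reduction of $P$ is the valuation ring of $F_{n,w}$. Moreover, $w$ is fixed by $[-1]$.
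\end{lem}

\begin{proof}
Over $W=W(\overline\F_p)$, the $p$-divisible group of $E$ is an extension of $\Q_p/\Z_p$ by $\mu_{p^\infty}$. Let $q\in1+pW$ be its Serre--Tate parameter. The fibre of $G_n$ above $i/p^n$ is
$$
\Spec W[z]/(z^{p^n}-q^i);
$$
see \cite[8.7--8.10]{KM}. If $q\equiv1\pmod{p^2}$, then $q$ is a $p$-th power and $E[p]$ is tamely ramified, contrary to $(i)$. So for $i$ prime to $p$, the polynomial $z^{p^n}-q^i$ is Eisenstein in $z-1$. The fibre is then the spectrum of a discrete valuation ring. Regularity descends to $\Z_p$, which proves the first assertion.

It also follows that inertia acts transitively on the points of $X_n$ with the same reduction as $P$. Since $-1$ is a value of $\alpha$, the points $P$ and $-P$ are conjugate over $\Q_p$.
\end{proof}

\subsection{Ray class groups}

Let $M_n$ be the module of odd functions $X_n\to\F_p$, so that $M_1=M$. Locally at $p$ it splits as $M_n^{\spe}\oplus M_n^{\reg}$, according to supports.

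\begin{lem}\label{devissage}
For all $n\geq1$, the map $H^1(G_{K,S},M_n)\to H^1(K_\pp,M_n^{\reg})$ is injective.
\end{lem}

\begin{proof}
The group $G_{K,S}$ acts through $\SL(T_pE)$. Let $H\subset\SL(T_pE)$ be the stabilizer of a line $\lambda_0\subset E[p]$. For a finite $\F_p[H]$-module $U$, the induced module is a direct sum $\Ind U=\bigoplus_\lambda U_\lambda$ over the lines of $E[p]$. Put $U^{\reg}=\bigoplus_{\lambda\ne C}U_\lambda$ and
$$
\Ss(U)=\ker\big(H^1(G_{K,S},\Ind U)\longrightarrow H^1(K_\pp,U^{\reg})\big).
$$
We have $M_n=\Ind U_n$, where $U_n$ consists of the odd functions on the set of $P\in X_n$ with $p^{n-1}P\in\lambda_0$.

The action on $\lambda_0$ gives a surjection $H\to\F_p^\times$ with pro-$p$ kernel, and $-1\in H$ acts on $U_n$ as $-1$. So the composition factors of $U_n$ are odd characters $\chi$ of $\F_p^\times$. The module $U_1$ is the direct sum of all these characters. Hence $(iv)$ says that $\Ss(\chi)=0$ for each of them.

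Next, $H^0(K_\pp,\chi^{\reg})=0$. Indeed, by $(i)$ the absolute Galois group of $K_\pp$ permutes the $p$ lines $\lambda\neq C$ transitively. The stabilizer of one of them acts on $\lambda\simeq E[p]/C$ by $\alpha\bmod p$. This stabilizer has index $p$, and $K_\pp/\Q_p$ is totally ramified, so it contains an element acting on $\lambda$ as $-1$. That element acts on $\chi_\lambda$ as $-1$.

Now let $0\to U'\to U\to\chi\to0$ be exact, and let $c\in\Ss(U)$. Its image in $\Ss(\chi)$ is zero, so $c$ comes from a class $c'$ with coefficients in $\Ind U'$. As $H^0(K_\pp,\chi^{\reg})=0$, the class $c'$ lies in $\Ss(U')$. Induction on the length gives $\Ss(U_n)=0$.
\end{proof}

Let $Y_n\subset G_n$ be the disjoint union of $G_{n-1}$ and of the reduced closed points of characteristic $p$ which do not lie on $G_{n-1}$. For a prime $\ell\nmid N$, let $\mathcal U_\ell$ be the group of units of $B_n\otimes\Z_\ell$ equal to $1$ on $Y_n\otimes\Z_\ell$. By \eqref{product}, it is an open subgroup of $(F_n\otimes\Q_\ell)^\times$, equal to $(\Oo_{F_n}\otimes\Z_\ell)^\times$ if $\ell\ne p$. By Lemma \ref{regular}, $\mathcal U_p$ contains the principal units at every regular prime. We define the finite group
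$$
\Cl_n=\Big(\sideset{}{'}\prod_{\ell\nmid N}(F_n\otimes\Q_\ell)^\times\Big)\Big/F_n^\times\prod_{\ell\nmid N}\mathcal U_\ell .
$$

\begin{prop}\label{rayclass}
Every odd element of $\Cl_n$ of $p$-power order is trivial.
\end{prop}

\begin{proof}
As $p$ is odd, it suffices to show that every odd character $\xi:\Cl_n\to\F_p$ is zero. By class field theory and Shapiro's lemma, $\xi$ is a class in $H^1(\Q,M_n)$, unramified outside $Np$.

At a regular prime $w$, the character $\xi$ kills the principal units, hence all units. The prime $w$ is fixed by $[-1]$, which preserves its valuation. So the local component $\xi_w$ is both invariant and odd, and is therefore zero. Thus $\xi$ dies in $H^1(\Q_p,M_n^{\reg})$. By Lemma \ref{devissage} its restriction to $K$ is zero, and $[K:\Q]$ is prime to $p$.
\end{proof}

\subsection{Extending trivializations}

Let $x\in E(\Q)$ reduce to the origin modulo $p$, and put $\LL=\LL_x$. Isomorphisms of rigidified line bundles on an abelian scheme are unique. We thus have canonical isomorphisms
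$$
\LL\otimes[-1]^*\LL\simeq\Oo_E,\qquad \LL^{p^n}\simeq[p^n]^*\LL .
$$
If $s$ is a generator of $\LL^m$ on a subscheme stable under $[-1]$, let $s^\dagger$ be the generator with $s^\dagger\otimes[-1]^*s=1$. This defines a multiplicative involution. We call $s$ \emph{odd} if $s^\dagger=s$.

The bundle $\LL$ is trivial on $E\otimes\F_p$. Let $\bar s$ be its generator there which agrees with the rigidification. The second isomorphism above provides a generator $\theta_n$ of $\LL^{p^n}$ on $G_n$. By uniqueness, $\bar s$ and $\theta_n$ are odd, and $\theta_n=\bar s^{\,p^n}$ on $G_n\otimes\F_p$.

\begin{prop}\label{extend}
There are odd generators $s_n$ of $\LL|_{G_n}$, for $n\geq0$, compatible under restriction.
\end{prop}

\begin{proof}
We construct them inductively, requiring also that $s_n$ agree with $\bar s$ at the closed points of characteristic $p$. Take for $s_0$ the rigidification. Given $s_{n-1}$, the sections $s_{n-1}$ and $\bar s$ define an odd generator $t$ of $\LL$ on $Y_n$. We must extend it to $G_n$.

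The algebras $B_n\otimes\Q$ and $B_n\otimes\Z_\ell$ are products of local rings. So $t$ extends to generators $\sigma$ and $\sigma_\ell$ over them, and we may take $\sigma_\ell=\sigma$ for almost all $\ell$. The ratios $\sigma_\ell/\sigma$ define a class
$$
o(\LL,t)\in\Cl_n,
$$
independent of the choices. It vanishes if and only if $t$ extends to a generator on $G_n$. It is multiplicative in the pair $(\LL,t)$ and compatible with $[-1]$. Since $t$ is odd, so is $o(\LL,t)$.

Consider the odd unit $u=s_{n-1}^{p^n}/\theta_n$ of $B_{n-1}$. It is equal to $1$ at the closed points of characteristic $p$, so $u^{p^k}$ tends $p$-adically to $1$. For large $k$, the element $\tilde u=(u^{p^k},1)$ of \eqref{product} and its inverse therefore lie in $1+pB_n$. Put $m=p^{n+k}$. Then $r=\tilde u\,\theta_n^{p^k}$ is an odd generator of $\LL^m$ on $G_n$ which extends $t^m$. In particular $o(\LL,t)$ is killed by $m$.

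By Proposition \ref{rayclass}, $t$ extends to a generator $s$. The section
$$
s_n=r\,(ss^\dagger)^{(1-m)/2}
$$
is an odd generator of $\LL$ extending $t$.
\end{proof}

\subsection{The primes of bad reduction}

At a bad prime, the section $s_n$ has an order of vanishing which is a rational number. The use of such rational multiplicities, here and in paragraph \ref{norms}, is borrowed from the logarithmic class invariants of Gillibert \cite{G2}.

\begin{proof}[Proof of Theorem \ref{criterion}]
The $s_n$ trivialize $\LL_x$ on $\E[p^n]$ over $\Oo_F[1/N]$. Let $\ell$ divide $N$. Over $\overline\Z_\ell$, the curve $E$ has a unique abelian model, and $\LL$ has a unique rigidified extension to it. The $p^n$-torsion of this model is the disjoint union of its sections. For $P\in E[p^n](\overline\Q_\ell)$, let $\nu(P)\in\Q$ be the valuation of $s_n(P)$ with respect to the extended bundle. It suffices to show that $\nu=0$.

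By the uniqueness just mentioned, $\nu$ is invariant under $\Gal(\overline\Q_\ell/\Q_\ell)$. As $s_n$ is odd, $\nu(-P)=-\nu(P)$. Inertia at $\ell$ acts through $\SL(T_pE)$, in which $-1$ is the only element of order $2$. By $(iii)$, some element of inertia sends $P$ to $-P$. Hence $\nu(P)=0$.
\end{proof}

\section{An elliptic curve with $j$-invariant $128$}\label{three}

From now on $p=3$, so that $K=\Q(\sqrt{-3})$. For $d\in\{14,-42\}$ we put
$$
E_d:\ Y^2=X^3-2dX^2+2d^2X,\qquad u=X/d,\qquad T=(0,0).
$$
This curve has $c_4=-2^5d^2$, discriminant $\Delta=-2^8d^6$ and $j=128$. It is the twist by $d$ of the curve $w^2=u^3-2u^2+2u$, which has good reduction outside $2$.

Our curve is $E=E_{14}$, and $E_{-42}$ is its twist by $-3$. The group $E(K)$ contains the points
$$
x=\Big(\frac{49}{36},\ \frac{4753}{216}\Big),\qquad
y=\Big(-\frac{25921}{192},\ \frac{4626335}{4608}\sqrt{-3}\Big),
$$
with $u(x)=7/72$ and $u(y)=-3703/384$. We also regard $y$ as a rational point of $E_{-42}$ with the same $u$-coordinate.

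We write $V=E[3]$ and $L=K(\sqrt[3]{\Delta})=K(\sqrt[3]2)$. The extension $L/K$ is cyclic of degree $3$ and conductor $6$. It is totally ramified at the two primes of $K$ dividing $6$. We denote Kummer maps by $\delta$, and the formal group of the given equation by $\widehat E$.

\subsection{Local properties}

\begin{lem}\label{local}
\begin{enumerate}
\item[$(1)$] The curve $E$ has good ordinary reduction at $3$, and satisfies conditions $(i)$, $(ii)$, $(iii)$ of Theorem \ref{criterion}.
\item[$(2)$] For $v\mid14$, we have $H^i(K_v,V)=0$ for all $i$.
\item[$(3)$] For $k=K_\pp$ or $L_\pp$, the modules $C$ and $V/C$ have no invariants over $k$. The Kummer map identifies $E(k)/3=\widehat E(k)/3$ with the subgroup $H^1(k,C)$ of $H^1(k,V)$.
\item[$(4)$] For $v\mid 6$, the norm $\widehat E(L_v)\to\widehat E(K_v)$ is surjective.
\item[$(5)$] For $v\mid6$, the points $x$ and $y$ lie in $\widehat E(K_v)$. The classes $\delta x$ and $\delta y$ form a basis of $H^1(K_\pp,C)$.
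\end{enumerate}
\end{lem}

\begin{proof}
$(1)$ We have $E(\F_3)=\{O,T\}$, so $a_3=2$. The field $\Q(V)$ contains $\sqrt[3]\Delta$ by \cite[5.3]{Se}, so it is wildly ramified at $3$. At $\ell=2$ and $7$, inertia acts through a finite group, whose order $e$ is the ramification index of an extension over which $E$ has good reduction \cite{SeT}. Thus $12$ divides $e\,v_\ell(\Delta)$. As $\Delta=-2^{14}7^6$, the number $e$ is even.

$(2)$ The extension $K/\Q$ is unramified at $v$, so the image of inertia contains $-1$. Hence $H^0=0$. Local duality and the Euler characteristic formula give the rest.

$(3)$ The field $k$ contains $\mu_3$ and is totally ramified over $\Q_3$. So $C$ and $V/C$ are both given by the nontrivial unramified quadratic character. Their $H^0$ and $H^2$ vanish, and $\dim H^1(k,C)=[k:\Q_3]$. The group $\widehat E(k)$ has index $2$ in $E(k)$ and is free of rank $[k:\Q_3]$ over $\Z_3$. Its Kummer image lies in $H^1(k,C)$, and we conclude by comparing dimensions.

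$(4)$ At $2$ the formal group is $3$-divisible. At $\pp$, by $(3)$ and Nakayama's lemma, it suffices to show that corestriction on $H^1(-,C)$ is surjective. Its cokernel embeds in the $H^2$ over $K_\pp$ of an extension of $C$ by $C$, and this group is zero.

$(5)$ The $X$-coordinates of $x$ and $y$ have negative valuation at both primes. At $\pp$, the parameter $z=-X/Y$ has valuation $2$ at $x$ and $1$ at $y$. So these points generate $\widehat E(\pp)/\widehat E(\pp^3)$. This group has order $9$ and is killed by $3$, so it is equal to $\widehat E(K_\pp)/3$.
\end{proof}

Since $\widehat E(K_\pp)$ is torsion-free, $x$ and $y$ have infinite order.

\subsection{The Selmer group}

We normalize the canonical height by $\hat h(P)=\lim4^{-n}h(X(2^nP))$, where $h(a/b)=\log\max(|a|,|b|)$ for coprime integers $a$, $b$. The following is the corank one case of \cite[Theorem 1.1]{O}.

\begin{thm}\label{bsd}
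Let $A/\Q$ be an elliptic curve whose $q^\infty$-Selmer group has corank one for some prime $q$. Then $A$ has algebraic and analytic rank one, its Tate--Shafarevich group $\Sha(A)$ is finite, and
$$
L'(A,1)=\frac{\Omega_A\,\Reg_A\,\#\Sha(A)\prod_\ell c_\ell}{(\#A(\Q)_{\rm tors})^2}.
$$
Here $\Omega_A$ is the integral over $A(\mathbb R)$ of the absolute value of a N\'eron differential, $\Reg_A$ is the height $\hat h$ of a generator modulo torsion, and the $c_\ell$ are the Tamagawa numbers.
\end{thm}

\begin{prop}\label{selmer}
The group $\Sel_3(E/K)$ has basis $\delta x,\delta y$. Consequently it maps isomorphically onto $H^1(K_\pp,C)$.
\end{prop}

\begin{proof}
This group is the direct sum of the groups $\Sel_3(E_d/\Q)$ for $d=14$ and $-42$. As in Lemma \ref{local}, inertia at $7$ contains an element acting as $-1$ on the torsion of order prime to $7$, and likewise at $2$. So $E_d(\Q)_{\rm tors}=\{O,T\}$. In view of Lemma \ref{local}$(5)$, it suffices to prove that $E_d$ has rank one and that $\Sha(E_d)[3]=0$.

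\smallskip
\emph{Descent by $2$-isogeny} (see \cite[X.4.9]{Si}). Let $\Sigma\subset\Q^\times/\Q^{\times2}$ be the Selmer group receiving the $X$-coordinates of the points of $E_d$, the point $T$ being sent to $2$. Let $\Sigma'$ be the analogous group for $E_d/\langle T\rangle$. Both consist of classes with even valuation outside $d$, and their local conditions are orthogonal under the Hilbert symbol.

At a local point of $E_d$, the product $X\cdot((u-1)^2+1)$ is a square. So $X$ is nonnegative at the real place, and has even valuation at $3$ and $7$ when nonzero. Hence $\Sigma=\{1,2\}$. Orthogonality to $2$ shows that the classes in $\Sigma'$ have even valuation at $3$. There is a point of $E_d(\Q_2)$ with $X=5$, because $5(25-10d+2d^2)\equiv1\pmod8$. Orthogonality to $5$ shows that the classes in $\Sigma'$ have even valuation at $2$. Thus $\Sigma'\subset\langle-1,7\rangle$.

The $2^\infty$-Selmer corank is therefore at most $\dim\Sigma+\dim\Sigma'-2\le1$. Since $E_d$ has a point of infinite order, the corank is one and Theorem \ref{bsd} applies.

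\smallskip
\emph{The regulator.} If $u(P)=a/b$ in lowest terms, then $u(2P)=f/g$ with
$$
f=(a^2-2b^2)^2,\qquad g=4ab(a^2-2ab+2b^2),
$$
and $\gcd(f,g)$ divides $4$. For real $a,b$ with $\max(|a|,|b|)=1$ we have
$$
2/3\le\max(f,|g|)\le20.
$$
For the lower bound, use $f$ if $|b|=1$ or $|b|\le0.3$, and use $g$ otherwise. It follows that $-\log6\le h(u(2P))-4h(u(P))\le\log20$, whence
\begin{equation}\label{heights}
-0.6\le\hat h(P)-h(u(P))\le1.
\end{equation}

We claim that $x$ (resp. $y$) generates $E_d(\Q)$ modulo torsion. Otherwise there is a point of infinite order whose canonical height is at most a quarter of that of $x$ (resp. $y$). By \eqref{heights}, its coordinate $u=a/b$ satisfies $\max(|a|,|b|)\le6$ (resp. $\le18$). Now $d\,ab\,((a-b)^2+b^2)$ is a nonzero square. The last factor is prime to $21$ and has no odd factor in common with $ab$. So this factor is a square or twice a square, and the odd part of $|ab|$ is $|d|/2$ times a square.

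For $d=14$ this is impossible, as $7\nmid ab$. For $d=-42$ we have $ab<0$, and $\{|a|,|b|\}$ is one of $\{3,7\}$, $\{6,7\}$, $\{12,7\}$, $\{3,14\}$. The corresponding values of $(a-b)^2+b^2$ are
$$
109,\ 149,\ 205,\ 218,\ 505,\ 410,\ 298,\ 485.
$$
None is a square or twice a square, which proves the claim. By \eqref{heights}, the regulators exceed $3.67$ and $7.61$ respectively.

\smallskip
\emph{The local factors.} The equation of $E_d$ is minimal. At odd primes this follows from $v_\ell(\Delta)\le6$. At $2$ it follows from $v_2(c_4)=7$, since no integral equation has $v_2(c_4)=3$. The point $T$ has singular reduction at each prime dividing $d$, so $\prod c_\ell\geq4$ (resp. $\geq8$). Gauss's formula for the real period gives
$$
\Omega_{E_d}=\frac{2\pi}{\sqrt{|d|}\ \mathrm{AGM}\big(2^{5/4},\sqrt{2\sqrt2-2\,\mathrm{sgn}(d)}\,\big)}.
$$
The two means are $1.556\ldots$ and $2.28\ldots$, so the periods exceed $1.07$ and $0.42$ respectively.

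\smallskip
\emph{The derivative.} The conductor $\mathcal N$ of $E_d$ is at most $2^8(d/2)^2$. Put $\kappa=2\pi/\sqrt{\mathcal N}$ and $I(t)=\int_t^\infty e^{-s}\,ds/s$. As the sign of the functional equation is $-1$, we have \cite[2.13]{Cr}
$$
L'(E_d,1)=2\sum_{n\ge1}\frac{a_n}{n}\,I(\kappa n).
$$
The function $I$ is convex, with integral $1$ over $(0,\infty)$. Hence $\sum_{n\text{ odd}}I(\kappa n)\le1/(2\kappa)$. The coefficient $a_n$ vanishes unless $n$ is prime to $d$. Hasse's bound gives $|a_n|\le 2n/\sqrt3$ for odd $n$, and $|a_n|\le n$ for $n$ prime to $6$. We obtain $L'(E_{14},1)<20.6$ and $L'(E_{-42},1)<53.5$.

\smallskip
Putting these bounds into Theorem \ref{bsd}, we find
$$
\#\Sha(E_{14})<\frac{4\cdot20.6}{1.07\cdot3.67\cdot4}<6,\qquad
\#\Sha(E_{-42})<\frac{4\cdot53.5}{0.42\cdot7.61\cdot8}<9.
$$
Both orders are squares by Cassels's theorem \cite[X.4.14]{Si}, so they are prime to $3$.
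\end{proof}

\begin{rmq}
This is our only use of \cite{O}. Proposition \ref{selmer} could also be decided by a $3$-descent on the two curves, using the algorithm of \cite{SS}. We have not carried out that computation.
\end{rmq}

\section{Vanishing of the class invariants}\label{four}

It remains to verify condition $(iv)$. The link between lifting Selmer classes along a cyclic extension and a height pairing is well known (see for instance \cite{BD}). We prove the form that we need, since $L/K$ is ramified both at $3$ and at a prime of additive reduction.

Fix a character $\rho:\Gal(\overline K/K)\to\F_3$ cutting out $L$. Let $\rho_v:K_v^\times\to\F_3$ be the local characters attached to it by class field theory.

\subsection{The module $M$}

Let $\Pi$ be the set of the three partitions of the four lines of $V$ into two pairs. By \cite[5.3]{Se}, the Galois group of $K$ acts on $\Pi$ through $\Gal(L/K)$, which permutes it simply transitively. Let $\Lambda$ be the quotient of $\F_3[\Pi]$ by the sum of the three partitions. The augmentation gives an exact sequence
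$$
0\longrightarrow\F_3\,\varepsilon\longrightarrow\Lambda\longrightarrow\F_3\longrightarrow0,
$$
where $\varepsilon$ is normalized so that $\sigma\pi=\pi+\rho(\sigma)\varepsilon$ for $\pi\in\Pi$.

\begin{lem}\label{module}
There is an isomorphism $M\simeq V\otimes\Lambda$ over $K$ with the following two properties. The augmentation $V\otimes\Lambda\to V$ maps $M^{\spe}$ isomorphically onto $C$. The projection to $(V/C)\otimes\Lambda$ maps $M^{\spe}$ isomorphically onto $(V/C)\otimes\varepsilon$.
\end{lem}

\begin{proof}
Identify $M$ with the direct sum of the four lines $\lambda\subset V$, by sending a function $f$ to the family $(f(P)P)_\lambda$, where $P$ generates $\lambda$. Then $M^{\spe}$ is the summand $C$.

Each pair of lines $\{\lambda,\lambda'\}$ gives a section $s_{\lambda\lambda'}:V=\lambda\oplus\lambda'\to M$ of the sum map $M\to V$. For a partition $\pi=\{\{\lambda_1,\lambda_2\},\{\lambda_3,\lambda_4\}\}$, put
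$$
\Phi(e\otimes\pi)=-s_{\lambda_1\lambda_2}(e)-s_{\lambda_3\lambda_4}(e).
$$
This defines an equivariant map $V\otimes\F_3[\Pi]\to M$. Its composite with the sum map is the augmentation, because $-2=1$ in $\F_3$.

Let $(e_1,e_2)$ be any basis of $V$. For $i\in\F_3$, let $\pi_i$ be the partition which pairs $\langle e_1\rangle$ with $\langle e_2+ie_1\rangle$. The component of $\Phi((ae_1+be_2)\otimes\pi_i)$ in $\langle e_1\rangle$ is $(bi-a)e_1$. The sum of these over $i$ is zero, so $\Phi$ factors through $V\otimes\Lambda$. The same formula shows that the $\lambda$-component of $\Phi(e\otimes\varepsilon)$ vanishes exactly when $e\in\lambda$. So $\Phi$ is injective on $V\otimes\varepsilon$. It is then injective on $V\otimes\Lambda$, and bijective by dimension. The first property is now clear.

Wild inertia at $\pp$ acts trivially on $C$, $V/C$ and $M^{\spe}$, and its invariants in $\Lambda$ are $\F_3\varepsilon$. Hence $M^{\spe}\cap(C\otimes\Lambda)$ is contained in $C\otimes\varepsilon$. This lies in the kernel of the augmentation, so the intersection is zero. Thus $M^{\spe}$ embeds into the invariants $(V/C)\otimes\varepsilon$ of $(V/C)\otimes\Lambda$.
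\end{proof}

We write $\jmath:C\simeq M^{\spe}\simeq V/C$ for the resulting isomorphism over $K_\pp$.

For a semi-abelian variety $A/K$ and a place $v$, the Kummer map and Shapiro's lemma give a homomorphism
$$
\delta_\Lambda:A(L\otimes_K K_v)\longrightarrow H^1(K_v,A[3]\otimes\F_3[\Pi])\longrightarrow H^1(K_v,A[3]\otimes\Lambda).
$$
It is functorial in $A$. Its composite with the augmentation is $\delta\circ\Nm$, where $\Nm$ is the norm to $A(K_v)$.

\subsection{Norms in a generalized Jacobian}\label{norms}

Let $a\in\{x,y\}$, and let $J$ be the generalized Jacobian of $E_K$ with modulus $(a+T)+(T)$. It is an extension
$$
0\longrightarrow\gm\longrightarrow J\longrightarrow E\longrightarrow0.
$$
Its points are classes of divisors of degree zero prime to the modulus, and the class of $\dv(f)$ is the point $f(a+T)/f(T)$ of $\gm$. Up to sign, this extension is classified by $a$ \cite[V and VII]{Se2}. So, through the Weil pairing, the extension $J[3]$ of $V$ by $\mu_3$ has class $\pm\delta a$.

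The next proposition expresses the vanishing of the height pairing attached to $\rho$.

\begin{prop}\label{pairing}
Let $Q\in\Z x+\Z y$. There is a lift $\tilde Q\in J(K)$ of $Q$ and, for each finite place $v$, a decomposition
$$
\tilde Q=\Nm(g_v)+t_v,\qquad g_v\in J(L\otimes_K K_v),\quad t_v\in K_v^\times,
$$
with the following properties: the image of $g_\pp$ in $E$ lies in $\widehat E(L_\pp)$, almost all the $\rho_v(t_v)$ are zero, and $\sum_v\rho_v(t_v)=0$.
\end{prop}

\begin{proof}
By additivity we may assume that $Q\in\{x,y\}$. We take for $\tilde Q$ the class of $(Q)-(O)$.

\smallskip
\emph{The places dividing $6$.} By Lemma \ref{local}, $Q$ is the norm of a point $Q'\in\widehat E(L_v)$. Let $g_v$ be the class of $(Q')-(O)$. Write $\mm$ and $\mm'$ for the maximal ideals of $K_v$ and $L_v$.

The line through two points $R_1,R_2\in\widehat E(L_v)$ has an equation
$$
1+\beta X+\gamma Y=0,\qquad\beta,\gamma\in\mm'^{\,2};
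$$
see \cite[IV.1]{Si}. The left-hand side has divisor $(R_1)+(R_2)+(-R_1-R_2)-3(O)$. Hence $\tilde Q-\Nm(g_v)$ is the divisor of a product of such functions and their inverses. Each of them takes the value $1$ at $T$. The coordinates of $a+T$ are $392/X(a)$ and $-392\,Y(a)/X(a)^2$, and both lie in $\mm$. Therefore
$$
t_v\in K_v\cap(1+\mm\,\mm'^{\,2})\subset1+\mm^2.
$$
As $L/K$ has conductor $6$, we get $\rho_v(t_v)=0$.

\smallskip
\emph{The other places.} Let $v\nmid6$, so that $v$ is unramified in $L$. The norm $E(L\otimes K_v)\to E(K_v)$ is surjective. For $v\nmid7$ this holds because $E$ has good reduction. For $v\mid7$ it holds because $E(K_v)=3E(K_v)$, by Lemma \ref{local}$(2)$. By Hilbert's Theorem 90, a decomposition of $\tilde Q$ exists.

The curve $E$ has good reduction over $K_v(\sqrt{14})$. Let $i_v(R,R')$ be the intersection number of two distinct points on the smooth model, normalized by $v(K_v^\times)=\Z$. For a divisor $D=\sum n_R(R)$ prime to the modulus, put
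$$
\varphi_v(D)=\sum n_R\big(i_v(a+T,R)-i_v(T,R)\big).
$$
Since the special fibre is irreducible, $\varphi_v(\dv f)=v(f(a+T)/f(T))$. So $\varphi_v$ is a Galois-invariant homomorphism $J(\overline K_v)\to\Q$ which extends the valuation on $\gm$. On points over unramified extensions of $K_v$, it takes values in $\frac12\Z$.

If $v$ is inert in $L$, we deduce that $v(t_v)\equiv\varphi_v(\tilde Q)$ modulo $3\Z[\frac12]$. If $v$ splits, then $\rho_v=0$. In both cases
$$
\rho_v(t_v)=\big(i_v(a+T,Q)-i_v(T,Q)-i_v(a+T,O)+i_v(T,O)\big)\,\rho(\Frob_v).
$$

The extension $L/\Q$ is dihedral, so $\rho(\Frob_{\bar v})=-\rho(\Frob_v)$. Complex conjugation sends $a$ and $Q$ to $\pm a$ and $\pm Q$. So the last three intersection numbers are the same at $v$ and $\bar v$, and they contribute nothing to the sum. If $a=Q$, the first one is $i_v(T,O)=0$. If $a\ne Q$, it is $i_v(x+T,y)$, by invariance under translation by $T$. We are left with proving that
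\begin{equation}\label{sum}
\sum_{v\nmid6}i_v(x+T,y)\,\rho(\Frob_v)=0.
\end{equation}

\smallskip
\emph{The computation.} We have $x+T=(288,-4656)$, so $u(x+T)=144/7$. On the smooth model, $u$ is a double cover of the projective line. Hence $i_v(x+T,y)+i_v(x+T,-y)$ is the intersection number of the points $144/7$ and $-3703/384$ of that line. This is the valuation of
$$
144\cdot384+7\cdot3703=81217=241\cdot337.
$$
At each of the four primes of $K$ above $241$ and $337$, exactly one of $y$ and $-y$ meets $x+T$, with multiplicity one.

The odd function $Y/X$ takes the value $-8924/552$ at $x+T$, and the value $-4105\sqrt{-3}/552$ at $y$. So $y$ meets $x+T$ at those of the four primes where $4105\sqrt{-3}\equiv8924$. They are
$$
\mathfrak q_1=(241,\ \sqrt{-3}-31),\qquad\mathfrak q_2=(337,\ \sqrt{-3}-80).
$$
The element $215-108\sqrt{-3}$ lies in both and has norm $81217$, so it generates $\mathfrak q_1\mathfrak q_2$. It is congruent to $-1$ modulo the conductor $6$. By Artin reciprocity, $\rho(\Frob_{\mathfrak q_1})+\rho(\Frob_{\mathfrak q_2})=0$. This is \eqref{sum}.
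\end{proof}

\subsection{A reciprocity argument}

\begin{prop}\label{vanishing}
For $E=E_{14}$ and $p=3$, we have $\Ss=0$.
\end{prop}

\begin{proof}
Let $c\in\Ss$, viewed as a class with coefficients in $V\otimes\Lambda$. Its localization $c_\pp$ lies in $H^1(K_\pp,M^{\spe})$. By Lemmas \ref{local} and \ref{module}, the image of $c$ in $H^1(K,V)$ belongs to the Selmer group. By Proposition \ref{selmer} it is $\delta Q$ for some $Q\in\Z x+\Z y$. Under $M^{\spe}\simeq C$, the class $c_\pp$ corresponds to $(\delta Q)_\pp\in H^1(K_\pp,C)$. We first show that this local class is zero.

Let $a\in\{x,y\}$. Take $J$, $\tilde Q$, $g_v$, $t_v$ as in Proposition \ref{pairing}, and let $\bar g_v$ be the image of $g_v$ in $E$. Form the fibre product $Z=(V\otimes\Lambda)\times_VJ[3]$. We have exact sequences
$$
0\to\mu_3\otimes\varepsilon\to J[3]\otimes\Lambda\to Z\to0,\qquad
0\to(V\otimes\varepsilon)\oplus\mu_3\to Z\to V\to0.
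$$
Let $\partial:H^1(-,Z)\to H^2(-,\mu_3)$ be the connecting map of the first one. The inverse images of $V\otimes\varepsilon$ and $\mu_3$ in $J[3]\otimes\Lambda$ are $J[3]\otimes\varepsilon$ and $\mu_3\otimes\Lambda$. Hence
\begin{equation}\label{boundary}
\partial(\eta\otimes\varepsilon,\tau)=\pm\,\delta a\cup\eta\ \pm\ \rho\cup\tau
\end{equation}
for $\eta\in H^1(K_v,V)$ and $\tau\in H^1(K_v,\mu_3)$, with signs independent of $v$.

The classes $c$ and $\delta\tilde Q$ can be represented by cocycles with the same image in $V$. These define a class $\zeta\in H^1(K,Z)$. At a finite place $v$, the difference between $\zeta_v$ and the image of $\delta_\Lambda(g_v)$ dies in $H^1(K_v,V)$. So it is the image of a pair $(\eta_v\otimes\varepsilon,\tau_v)$. Projecting to the two factors of $Z$, we find that
\begin{equation}\label{eta}
\eta_v\otimes\varepsilon=c_v-\delta_\Lambda(\bar g_v)\quad\text{in }H^1(K_v,V\otimes\Lambda),
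\end{equation}
and that $\tau_v-\delta t_v$ lies in the image of the connecting map $H^0(K_v,V)\to H^1(K_v,\mu_3)$. The map $\partial$ kills the image of $\delta_\Lambda(g_v)$. By \eqref{boundary} and the reciprocity law for the Brauer group,
\begin{equation}\label{reciprocity}
\sum_v\inv_v(\delta a\cup\eta_v)=\pm\sum_v\inv_v(\rho\cup\tau_v).
\end{equation}

Let $v\nmid42$. All the modules involved are unramified at $v$, and so are the classes $c_v$, $\delta_\Lambda(\bar g_v)$, $\delta a$ and $\rho$. Hence $\eta_v$ and $\tau_v-\delta t_v$ are unramified. It follows that $\delta a\cup\eta_v=0$ and $\rho\cup\tau_v=\rho\cup\delta t_v$. For $v\mid42$ we have $H^0(K_v,V)=0$, so $\tau_v=\delta t_v$. For $v\mid14$ we also have $\eta_v=0$, by Lemma \ref{local}$(2)$.

The right-hand side of \eqref{reciprocity} is therefore $\pm\frac13\sum_v\rho_v(t_v)$, which is zero by Proposition \ref{pairing}. We are left with
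$$
\inv_\pp(\delta a\cup\eta_\pp)=0.
$$

Let $\bar\eta\in H^1(K_\pp,V/C)$ be the image of $\eta_\pp$. As $\bar g_\pp$ lies in the formal group, $\delta_\Lambda(\bar g_\pp)$ comes from $C\otimes\Lambda$. Project \eqref{eta} to $(V/C)\otimes\Lambda$. Using Lemma \ref{module} and the vanishing of $H^0(K_\pp,V/C)$, we obtain
$$
\bar\eta=\jmath\big((\delta Q)_\pp\big).
$$
The right-hand side does not depend on $a$. We have shown that it is orthogonal to both $\delta x$ and $\delta y$ under the perfect pairing
$$
H^1(K_\pp,C)\times H^1(K_\pp,V/C)\longrightarrow\tfrac13\Z/\Z.
$$
These two classes span $H^1(K_\pp,C)$. Hence $(\delta Q)_\pp=0$, and so $c_\pp=0$.

Proposition \ref{selmer} now gives $\delta Q=0$. Thus $c=c'\otimes\varepsilon$ for some $c'\in H^1(G_{K,S},V)$. Since $c_\pp=0$ and $H^0(K_\pp,V)=0$, we have $c'_\pp=0$. So $c'$ is a Selmer class which is trivial at $\pp$, and it is zero by Proposition \ref{selmer} again.
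\end{proof}

\subsection{Points of infinite order and class invariants}

\begin{proof}[Proof of Theorem \ref{main}]
The curve $E$ satisfies conditions $(i)$--$(iii)$ of Theorem \ref{criterion} at $p=3$ by Lemma \ref{local}$(1)$. It satisfies $(iv)$ by Proposition \ref{vanishing}. The point $x$ is a nonzero element of the torsion-free group $\widehat E(\Q_3)$. So it has infinite order and reduces to the origin modulo $3$, and Theorem \ref{criterion} applies to it.
\end{proof}

\begin{rmq}\label{height}
The example is not explained by a degenerate $3$-adic height. Let $\sigma(z)\in z+z^3\Z_3[[z]]$ be the sigma function of Mazur and Tate \cite{MT2}. Up to a nonzero factor, the cyclotomic $3$-adic height of $x$ is $\log_3(7\sigma(x)^2/36)$, where the factor $7$ accounts for the singular reduction of $x$ at $7$. Since $z(x)=-6/97$, the argument of the logarithm is congruent to $4$ modulo $9$. The height is therefore nonzero.
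\end{rmq}

\begin{rmq}
Theorem \ref{main} concerns one prime at a time. It leaves open whether an algebraically trivial line bundle of infinite order can be trivial on $\A[m]$ for every integer $m\geq1$.
\end{rmq}

\begin{thebibliography}{MT2}

\bibitem[A1]{A1} A. Agboola, \emph{A geometric description of the class invariant homomorphism}, J. Th\'eor. Nombres Bordeaux \textbf{6} (1994), 273--280.

\bibitem[A2]{A2} A. Agboola, \emph{Torsion points on elliptic curves and Galois module structure}, Invent. Math. \textbf{123} (1996), 105--122.

\bibitem[A3]{A3} A. Agboola, \emph{Class invariants and $p$-adic heights}, preliminary version dated December 28, 2014.

\bibitem[AP]{AP} A. Agboola and G. Pappas, \emph{On arithmetic class invariants}, Math. Ann. \textbf{320} (2001), 339--365.

\bibitem[AT]{AT} A. Agboola and M. J. Taylor, \emph{Class invariants of Mordell--Weil groups}, J. reine angew. Math. \textbf{447} (1994), 23--61.

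\bibitem[BD]{BD} M. Bertolini and H. Darmon, \emph{Derived heights and generalized Mazur--Tate regulators}, Duke Math. J. \textbf{76} (1994), 75--111.

\bibitem[Cr]{Cr} J. E. Cremona, \emph{Algorithms for modular elliptic curves}, 2nd ed., Cambridge University Press, 1997.

\bibitem[G1]{G1} J. Gillibert, \emph{Vari\'et\'es ab\'eliennes et invariants arithm\'etiques}, Ann. Inst. Fourier \textbf{56} (2006), 277--297.

\bibitem[G2]{G2} J. Gillibert, \emph{Cohomologie log plate, actions mod\'er\'ees et structures galoisiennes}, J. reine angew. Math. \textbf{666} (2012), 1--33.

\bibitem[KM]{KM} N. Katz and B. Mazur, \emph{Arithmetic moduli of elliptic curves}, Ann. of Math. Studies 108, Princeton University Press, 1985.

\bibitem[MT1]{MT1} B. Mazur and J. Tate, \emph{Canonical height pairings via biextensions}, in Arithmetic and geometry I, Progr. Math. 35, Birkh\"auser, 1983, 195--237.

\bibitem[MT2]{MT2} B. Mazur and J. Tate, \emph{The $p$-adic sigma function}, Duke Math. J. \textbf{62} (1991), 663--688.

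\bibitem[O]{O} OpenAI, \emph{Exact Birch--Swinnerton-Dyer formula from low Selmer corank}, preprint, October 2026, \texttt{github.com/openai/math}.

\bibitem[P]{P} G. Pappas, \emph{On torsion line bundles and torsion points on abelian varieties}, Duke Math. J. \textbf{91} (1998), 215--224.

\bibitem[SS]{SS} E. Schaefer and M. Stoll, \emph{How to do a $p$-descent on an elliptic curve}, Trans. Amer. Math. Soc. \textbf{356} (2004), 1209--1231.

\bibitem[Sc]{Sc} P. Schneider, \emph{$p$-adic height pairings I}, Invent. Math. \textbf{69} (1982), 401--409.

\bibitem[Se1]{Se} J.-P. Serre, \emph{Propri\'et\'es galoisiennes des points d'ordre fini des courbes elliptiques}, Invent. Math. \textbf{15} (1972), 259--331.

\bibitem[Se2]{Se2} J.-P. Serre, \emph{Groupes alg\'ebriques et corps de classes}, Hermann, 1959.

\bibitem[SeT]{SeT} J.-P. Serre and J. Tate, \emph{Good reduction of abelian varieties}, Ann. of Math. \textbf{88} (1968), 492--517.

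\bibitem[Si]{Si} J. H. Silverman, \emph{The arithmetic of elliptic curves}, 2nd ed., Springer, 2009.

\bibitem[ST]{ST} A. Srivastav and M. J. Taylor, \emph{Elliptic curves with complex multiplication and Galois module structure}, Invent. Math. \textbf{99} (1990), 165--184.

\bibitem[T]{T} M. J. Taylor, \emph{Mordell--Weil groups and the Galois module structure of rings of integers}, Illinois J. Math. \textbf{32} (1988), 428--452.

\bibitem[W]{W} W. C. Waterhouse, \emph{Principal homogeneous spaces and group scheme extensions}, Trans. Amer. Math. Soc. \textbf{153} (1971), 181--189.

\end{thebibliography}

\end{document}
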